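\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}

\begin{document}

\title{{\bf Nonlinear vacuum Reggeons from HERA to the resonance region:
a sharp sum rule and a two-level Pomeron}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Regge-eikonal description of exclusive $\rho^0$, $\phi$ and $J/\psi$
production at HERA by two nonlinear Pomerons is extended from the
diffraction region to positive $t$. For any finite set of mixing
trajectories that obey dispersion relations with a positive imaginary part,
a sum rule is proved which ties their fall at $t<0$ to their resonances. It
gives a necessary and sufficient condition for constant QCD limits to be
compatible with a prescribed resonance interval, with no assumption on
widths or parametrizations. In particular, an isolated Pomeron that tends to
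1 and carries $2^{++}$ and $4^{++}$ states must have
$\alpha(0)\ge 2-M_2/M_4$. For lattice glueball masses this is $1.36$, above
both intercepts of the HERA model. A way out is then constructed. A linear
trajectory mixed with a fixed pole at $j=1$ gives a soft Pomeron that has the
QCD limit, reproduces the HERA eikonal to within $1.7\%$, and reaches spin 2
at $1.91\,GeV$.
\end{abstract}

\section*{Introduction}

Our purpose is to determine when the nonlinear vacuum trajectories that
describe vector meson production at HERA can be continued to resonances, and
to construct a soft Pomeron that can.

Godizov and Petrov \cite{gp} described these reactions at
$30\,GeV<W<300\,GeV$ and $0<-t<2\,GeV^2$ with a soft and a hard Pomeron.
Their choice of trajectories rests on two premises. The first is that QCD
prescribes constant limits \cite{kwiecinski,collkear,kirschner}:
\begin{equation}\label{lim}
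\alpha(-\infty)=1\;\;\mbox{for gluonic Reggeons},\qquad
\alpha(-\infty)=0\;\;\mbox{for $\bar qq$ Reggeons}.
\end{equation}
The second is the dispersion relation \cite{collins}
\begin{equation}\label{disp}
\alpha(t)=\alpha(0)+\frac{t}{\pi}\int_{t_T}^{\infty}
\frac{\im\alpha(x+i0)}{x(x-t)}\,dx\,,\qquad \im\alpha(x+i0)\ge0\,,\quad t_T>0\,,
\end{equation}
from which they infer that all derivatives of $\alpha$ are positive below
threshold. They present their fit as a partial solution of the problem of
reconciling (\ref{lim}) with experiment. The part left open is the region
$t>0$, although (\ref{disp}) is a statement about just this region. Smooth
links between such trajectories and Chew-Frautschi plots were suggested in
\cite{gp0,ground}.

For zero widths and indefinitely rising trajectories it is known that
(\ref{lim}) requires additional singularities in $t$ \cite{thorn}; see also
\cite{petrov}. That argument does not decide the physical case, in which
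widths are finite and only a few states are known. Here we treat this case.
For a single trajectory our main inequality reads
\begin{equation}\label{main}
\alpha(0)\;\ge\;J-\bigl(J-\alpha(-\infty)\bigr)\,\frac{M_J}{M_{J'}}\,,
\end{equation}
where $J>\alpha(0)$ and $\re\alpha\ge J$ between the states of masses
$M_J<M_{J'}$. It holds for all widths and any finite number of subtractions,
and it cannot be improved. We prove it for an arbitrary finite number of
colliding trajectories. We then give a collision model that keeps the
eikonal of \cite{gp} within a proved margin and passes through the resonance
region.

No new fit is made. All numbers below are quoted from the literature or
evaluated from closed formulas.

\section*{The model}

To allow trajectories to mix, we regard them as the eigenvalues
$\alpha_1(t),\dots,\alpha_N(t)$ of an $N\times N$ matrix $A(t)$, so that the
Reggeon propagator is $(j-A(t))^{-1}$. We call $A$ {\it admissible} if it is
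analytic outside a cut $[t_T,\infty)$ with $t_T>0$, is Hermitian for
$t<t_T$, and satisfies
$$
\im A(t)\equiv\frac{A(t)-A(t)^\dagger}{2i}\ge0\qquad(\im t>0).
$$
A trajectory obeying (\ref{disp}) is the case $N=1$. For $N>1$ the
eigenvalues may have complex branch points, at which they collide.

Below threshold $A'(t)=\lim_{\epsilon\downarrow0}\im A(t+i\epsilon)/\epsilon\ge0$.
Hence the eigenvalues, numbered in decreasing order, are nondecreasing
functions of $t$ there.

We first remove the restriction to one subtraction made in \cite{gp}.

\medskip\noindent{\bf Lemma.} {\it Let $A(t)$ be Hermitian below threshold and
obey a dispersion relation with any finite number of subtractions and
$\im A(x+i0)\ge0$. If its eigenvalues are bounded as $t\to-\infty$, then $A$
is admissible.}

\medskip\noindent{\it Proof.} For a fixed vector $v$, the function
$f=v^\dagger Av$ is bounded as $t\to-\infty$ and has the form
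$$
f(t)=P(t)+t^n\int_{t_T}^\infty\frac{d\mu(x)}{x^n(x-t)}\,,
\qquad \mu\ge0\,,\quad \deg P<n\,,\quad n\ge1\,.
$$
Put $t=-q$ and divide by $t^{n-1}$. It follows that
$\int x^{-n}\frac{q}{x+q}\,d\mu$ is bounded as $q\to\infty$, so
$\int x^{-n}d\mu<\infty$ by monotone convergence. We may therefore use
$$
\frac{t^n}{x^n(x-t)}=\frac{t^{n-1}}{x^{n-1}(x-t)}-\frac{t^{n-1}}{x^n}
$$
and absorb the last term into the polynomial.

If $n\ge2$, divide again by $t^{n-1}$ and let $t\to-\infty$. The new integral
vanishes by dominated convergence, so the coefficient of $t^{n-1}$ in the new
polynomial is zero. Thus $n$ has been lowered by one. The last step gives
$f(t)={\rm const}+\int d\mu/(x-t)$, and so $\im f\ge0$ for $\im t>0$.
$\square$

\medskip
For real $L$ and $\im z\ge0$, $z\neq L$, define the phase
$$
\varphi_L(z)=\pi-\arg(z-L)\in[0,\pi]\,.
$$
It is at least $\pi/2$ when $\re z\ge L$, and it equals $\pi$ for real $z>L$.

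\medskip\noindent{\bf Theorem 1.} {\it Let $A$ be admissible,
$L>\alpha_1(0)$ and $t_1<t_2\le0$. Then}
\begin{equation}\label{sum}
\sum_{n=1}^N\ln\frac{L-\alpha_n(t_1)}{L-\alpha_n(t_2)}
=\frac1\pi\int_0^\infty\frac{(t_2-t_1)\,dx}{(x-t_1)(x-t_2)}
\sum_{n=1}^N\varphi_L\bigl(\alpha_n(x+i0)\bigr)\,.
\end{equation}

\noindent{\it Proof.} Let $\im t>0$, and let $v$ be a unit eigenvector of
$A(t)$ with eigenvalue $\alpha$. Then $\im\alpha=v^\dagger\im A(t)\,v\ge0$.
If $\im\alpha=0$, the nonnegative harmonic function
$t'\mapsto\im(v^\dagger A(t')v)$ vanishes at an interior point. In that case
$v^\dagger A(t')v$ is constant, and
$\alpha=v^\dagger A(0)v\le\alpha_1(0)<L$.

Thus the spectrum of $L-A(t)$ never meets $(-\infty,0]$. With the principal
branch of the logarithm, the function
$$
F(t)=-{\rm Tr}\ln\bigl(L-A(t)\bigr)
$$
is analytic in the upper half-plane, and
$\im F=\sum_n\varphi_L(\alpha_n)\in[0,N\pi]$. By the monotonicity of the
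eigenvalues, $F$ is also real and analytic on $(-\infty,t_0)$ for some
$t_0>0$.

We use the following classical fact \cite{herglotz}. A function analytic in
the upper half-plane with a bounded nonnegative imaginary part has finite
boundary values almost everywhere, and
$$
F(t)=c+\frac1\pi\int_{-\infty}^{\infty}
\left(\frac1{x-t}-\frac{x}{1+x^2}\right)\im F(x+i0)\,dx\,,\qquad c\in\mathbb R\,.
$$
The matrix $A$ also has boundary values almost everywhere \cite{herglotz}.
Since $\det(L-A)=e^{-F}$, at almost every $x$ no boundary eigenvalue equals
$L$. By continuity of the spectrum,
$\im F(x+i0)=\sum_n\varphi_L(\alpha_n(x+i0))$. The difference
$F(t_2)-F(t_1)$ now gives (\ref{sum}). $\square$

\medskip
The integrand of (\ref{sum}) is nonnegative, so information about any part of
the resonance region yields an inequality. We say that $A$ {\it covers the
interval $[x_1,x_2]$ at level $L$ with weight $\theta$} if, at almost every
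$x$ in it, some eigenvalue has $\varphi_L(\alpha_n(x+i0))\ge\pi\theta$.

Suppose that masses are defined by $\re\alpha(M_J^2+i0)=J$ and that
$\re\alpha$ stays above $J$ between the states of spins $J$ and $J'$, as on a
Chew-Frautschi plot. Then $[M_J^2,M_{J'}^2]$ is covered at level $J$ with
$\theta=1/2$, whatever $\im\alpha$ may be. For a real trajectory (zero
widths) one has $\theta=1$. This is the only sense in which we use the phrase
``carries the states''.

\medskip\noindent{\bf Theorem 2.} {\it Let $0<x_1<x_2$ and $0<\theta\le1$.}

{\it (i) If an admissible $A$ covers $[x_1,x_2]$ at a level $L>\alpha_1(0)$
with weight $\theta$, then for all $t_1<t_2\le0$}
\begin{equation}\label{two}
\sum_n\ln\frac{L-\alpha_n(t_1)}{L-\alpha_n(t_2)}\;\ge\;
\theta\,\ln\frac{(x_1-t_1)(x_2-t_2)}{(x_1-t_2)(x_2-t_1)}\,.
\end{equation}

{\it (ii) Let finite limits and intercepts
$\alpha_n(-\infty)\le\alpha_n(0)<L$ be prescribed. An admissible matrix with
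these values that covers $[x_1,x_2]$ at level $L$ with weight $\theta$ exists
if and only if}
\begin{equation}\label{crit}
\sum_n\ln\frac{L-\alpha_n(-\infty)}{L-\alpha_n(0)}\;\ge\;\theta\,\ln\frac{x_2}{x_1}\,.
\end{equation}

\noindent{\it Proof.} Keep only the interval $[x_1,x_2]$ in (\ref{sum}) and
replace the sum of phases by $\pi\theta$. This gives (\ref{two}). Taking
$t_2=0$ and $t_1\to-\infty$ gives (\ref{crit}).

Conversely, assume (\ref{crit}) and set
$$
z_0=x_1\,,\qquad
z_n=z_{n-1}\left(\frac{L-\alpha_n(-\infty)}{L-\alpha_n(0)}\right)^{1/\theta},
$$
so that $z_N\ge x_2$. Take the diagonal matrix with entries
\begin{equation}\label{extr}
\alpha_n(t)=L-\bigl(L-\alpha_n(-\infty)\bigr)
\left(\frac{z_{n-1}-t}{z_n-t}\right)^{\theta}.
\end{equation}
For $\im t>0$ the fraction has its argument in $(-\pi,0]$, so
$\im\alpha_n\ge0$. The limits and intercepts are the prescribed ones. On
$(z_{n-1},z_n)$ the argument of the fraction is $-\pi$, and hence
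$\varphi_L(\alpha_n)=\pi\theta$. $\square$

\medskip
For $N=1$ and $\theta=1/2$, condition (\ref{crit}) is (\ref{main}). We note
three further consequences.

{\it The logarithmic approach to the limit does not change the bound.} Add to
(\ref{extr}) the function $S(t)=c/\ln[(T-t)/\Lambda^2]$ with $c>0$ and
$T>x_2+\Lambda^2$. It is admissible, and it is real and positive on
$[x_1,x_2]$, so it does not lower the phase. It supplies the leading
$1/\ln(-t)$ term of the two-gluon trajectory \cite{kirschner}, while
$S(0)\to0$ as $T\to\infty$. The function $\sqrt S$ does the same for the
$\bar qq$ trajectory \cite{kwiecinski}.

{\it Finitely many collisions do not suffice for an infinite family.} If all
limits are at least $\alpha_\infty$ and all intercepts are at most
$\alpha_0<J$, then (\ref{crit}) gives
\begin{equation}\label{count}
N\;\ge\;\frac{2\theta\,\ln(M_{J'}/M_J)}{\ln[(J-\alpha_\infty)/(J-\alpha_0)]}\,.
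\end{equation}
So no admissible matrix with finite limits has an indefinitely rising
trajectory, even though its eigenvalues may have complex branch points.

{\it The failure of (\ref{disp}) can be located.} Let $x_1<R\le x_2$. Suppose
that one trajectory is analytic in the half-plane $\re t<R$ cut along
$[t_T,R)$, is real below $t_T$, and has $\im\alpha\ge0$ for $\im t>0$ there.
Suppose also that $\re\alpha\ge L>\alpha(0)$ on $[x_1,R)$.

The map $u=t(2R-t)$ takes this half-plane conformally onto the plane cut
along $[R^2,\infty)$, and it preserves the sign of the imaginary part. Thus
$\alpha$ is admissible as a function of $u$, and it covers
$[x_1(2R-x_1),R^2]$ with weight $1/2$. Then (\ref{crit}) gives
$r^2\le1-(1-x_1/R)^2$, that is,
\begin{equation}\label{loc}
R\le\frac{x_1}{1-\sqrt{1-r^2}}\,,\qquad
r=\frac{L-\alpha(0)}{L-\alpha(-\infty)}\,.
\end{equation}

We now turn to the construction. When (\ref{main}) fails for an admissible
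system, its leading trajectory must have a partner. The smallest such system
is
\begin{equation}\label{mat}
A(t)=\begin{pmatrix}1+a+kt&g\\ g&1\end{pmatrix},\qquad
a=0.085\,,\quad k=0.25\,GeV^{-2},\quad g=\frac1{16}\,.
\end{equation}
It is admissible because $k>0$. Its diagonal entries are a linear Pomeron
close to that of \cite{dl} and a fixed pole at the two-gluon value $j=1$. The
eigenvalues are $1+\omega_\pm$, where
\begin{equation}\label{pm}
\omega_\pm(t)=\frac12\left(a+kt\pm\sqrt{(a+kt)^2+4g^2}\right).
\end{equation}
The upper one is our soft Pomeron. It tends to 1 as $t\to-\infty$ and becomes
linear as $t\to+\infty$. This square-root form was used by Collins and
Kearney \cite{collkear} for meson trajectories. The branch points
$t=(-0.34\pm0.5i)\,GeV^2$ only interchange the two eigenvalues, so they are
absent from any analytic function of the matrix $A(t)$.

\section*{The description of experimental data}

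Write $\omega=\alpha-1$ and $q=-t$. The trajectories of \cite{gp} are
\begin{equation}\label{old}
\omega_P=p_1\bigl[1-p_2q\;{\rm arcctg}(p_3+p_2q)\bigr]\,,\qquad
\omega_H=\left[2.9+\frac{\pi}{12\ln2\;\bar\alpha_s(q+0.1\,GeV^2)}\right]^{-1}.
\end{equation}
Here $p_1=0.123$, $p_2=1.58\,GeV^{-2}$, $p_3=0.15$, and
$\bar\alpha_s(\mu^2)=\frac{4\pi}{9}\bigl(\frac1{\ln z}+\frac1{1-z}\bigr)$ with
$z=\mu^2/(0.346\,GeV)^2$. The intercepts are $1.123$ and $1.292$.

We begin with the glueballs. Quenched lattice QCD gives $M_2=2.376(32)\,GeV$
and $M_4=3.690(80)\,GeV$ for the lightest $2^{++}$ and $4^{++}$ states
\cite{at}, which are usually assigned to the Pomeron \cite{mt}. For an
isolated gluonic trajectory carrying them, Theorem 2 requires
\begin{equation}\label{glue}
\alpha(0)\ge2-\frac{M_2}{M_4}=1.356\pm0.016\,,\qquad
\alpha(0)\ge2-\frac{M_2^2}{M_4^2}=1.585\pm0.021\,,
\end{equation}
for arbitrary and for zero widths respectively. The lattice errors are
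treated as independent, and the lattice scale cancels. Both intercepts of
\cite{gp} are too low, and so is the later soft value $1.109$ \cite{ground}.

This comparison assumes that the mass ratio roughly survives unquenching. For
the soft Pomeron the margin is wide: $\alpha(0)=1.123$ allows only
$M_4/M_2\le1.14$, against the lattice value $1.55$.

By (\ref{count}), gluonic trajectories with intercepts at most $1.123$ can
carry these two states only if at least four of them mix, or seven for zero
widths. By (\ref{loc}), a soft Pomeron carrying them must lose analyticity or
positivity in the half-plane $\re t<1.93\,M_2^2$.

One may also let the soft and hard Pomerons mix with each other at complex or
positive $t$. Then (\ref{crit}) reads $0.477\ge0.880\,\theta$, which fails
unless $\theta<0.55$. The remaining range is excluded by (\ref{two}), which
needs no asymptotic input. At $t_1=-2\,GeV^2$ and $t_2=-1\,GeV^2$, formula
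(\ref{old}) gives
$$
\omega_P(t_1)=0.0090\,,\quad\omega_P(t_2)=0.0211\,,\quad
\omega_H(t_1)=0.2606\,,\quad\omega_H(t_2)=0.2686\,.
$$
With $L=2$ the left side of (\ref{two}) is $0.023$, while the right side is
$0.037$ at $\theta=1/2$. This last test concerns the fitted curves rather
than the data, since a shift of about $0.01$ in these values could remove the
conflict.

The vacuum $f$ Reggeon permits a test with observed resonances alone. The
masses of $f_2(1270)$, $f_4(2050)$ and $f_6(2510)$ are $1.275$, $2.018$ and
$2.465\,GeV$ \cite{pdg}. For an isolated trajectory with
$\alpha(-\infty)=0$, the first two states give $\alpha(0)\ge0.73$. Including
the less well established $f_6$ gives $\alpha(0)\ge0.96$.

The fit of \cite{gp0},
$\alpha_f=[\frac{8}{3\pi}\bar\alpha_s(q+0.1\,GeV^2)]^{1/2}$, has
$\alpha_f(0)=0.781$ and $\alpha_f(-3\,GeV^2)=0.563$. For these two points and
the first two states, (\ref{two}) would require $0.165\ge0.247$. So no
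trajectory obeying (\ref{disp}) links that curve to the $f_2$ and the $f_4$.

It remains to show that (\ref{mat}) retains the description of the HERA data.
In \cite{gp} the off shell eikonal $\delta^*$ and the on shell eikonal
$\delta^V$ both have the form
\begin{equation}\label{eik}
\delta=\sum_{R=P,H}\left(i+{\rm tg}\frac{\pi\omega_R(t)}2\right)
\beta_R\;e^{y(1+\omega_R(t))}\,,\qquad y=\ln\frac{W^2}{1\,GeV^2}\,,
\end{equation}
with residues $\beta_R\ge0$ that depend on $t$, $Q^2$ and the meson. After the
transformation
$\delta(b)=\frac1{16\pi W^2}\int_0^\infty dq\,J_0(b\sqrt q)\,\delta(-q)$, the
production amplitude is
\begin{equation}\label{amp}
T(b)=\delta^*(b)\,\frac{e^{2i\delta^V(b)}-1}{2i\delta^V(b)}\,.
\end{equation}

We leave the hard Pomeron unchanged and replace $\omega_P$ by $\omega_+$. At
$t\le0$ the external particles are taken to couple to the upper eigenvector
of (\ref{mat}) only. This is a choice of residues. Put
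$\varepsilon=\omega_+-\omega_P$ and $y_c=\ln9000$, and multiply each soft
vertex by
$$
\left[e^{-\varepsilon y_c}\,
\frac{\cos(\pi\omega_+/2)}{\cos(\pi\omega_P/2)}\right]^{1/2}.
$$
This factor depends on $t$ only, so factorization is preserved. A tilde will
mark quantities of the new model.

\medskip\noindent{\bf Theorem 3.} {\it For all $t\le0$ one has
$|\varepsilon(t)|<0.006$. For $30\,GeV\le W\le300\,GeV$, all $t\le0$, and
every meson and $Q^2$ treated in \cite{gp}, both eikonals satisfy}
\begin{equation}\label{close}
|\tilde\delta-\delta|\le\eta\,|\delta|\,,\qquad\eta=0.017\,.
\end{equation}
{\it With $Z=\frac1{16\pi W^2}\int_0^\infty dq\,|\delta^V(-q)|$, the full
amplitudes satisfy}
\begin{equation}\label{full}
\sup_{t\le0}|\tilde T-T|\le\eta\,e^{2(1+\eta)Z}\,\sup_{t\le0}|\delta^*|\,.
\end{equation}

\noindent{\it Proof.} With $w=p_3+p_2q$, the second derivatives are
$$
\omega_P''=\frac{2p_1p_2^2\,(1+p_3w)}{(1+w^2)^2}\,,\qquad
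\omega_+''=\frac{2k^2g^2}{[(a-kq)^2+4g^2]^{3/2}}\,.
$$
Both are positive. The first decreases with $q$. The second is at most
$k^2/4g=0.25\,GeV^{-4}$ and decreases for $q>0.34\,GeV^2$.

On an interval of length $h$ where both are at most $K$, we have
$|\varepsilon''|\le K$. Hence $|\varepsilon|$ exceeds its larger endpoint
value by at most $Kh^2/8$. Table \ref{tab} gives the resulting bounds up to
$q=3\,GeV^2$. Beyond that point both functions are positive and decreasing in
$q$, being convex with limit zero. They therefore lie in $(0,0.0059)$, and the
first claim follows.

\begin{table}[h]
\begin{center}
{\small
\begin{tabular}{|l|l|l|l|l|l|l|l|l|}
\hline
$q$, $GeV^2$ & 0 & 0.1 & 0.2 & 0.4 & 0.6 & 1.0 & 1.5 & 3.0\\ \hline
$\omega_P$ & .1230 & .0983 & .0789 & .0525 & .0369 & .0211 & .0129 & .0054\\ \hline
$\omega_+$ & .1181 & .0993 & .0824 & .0554 & .0379 & .0210 & .0129 & .0058\\ \hline
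$K$, $GeV^{-4}$ & .61 & .54 & .45 & .27 & .18 & .056 & .016 & \\ \hline
$|\varepsilon|\le$ & .0057 & .0042 & .0058 & .0044 & .0047 & .0020 & .0050 & .0059\\ \hline
\end{tabular}}
\end{center}
\caption{The two soft trajectories. The last two rows refer to the interval
that starts at the given $q$.}
\label{tab}
\end{table}

Since $i+{\rm tg}(\pi\omega/2)=ie^{-i\pi\omega/2}/\cos(\pi\omega/2)$, the soft
term of (\ref{eik}) is multiplied by $\exp[\varepsilon(y-y_c-i\pi/2)]$. In the
stated energy range $|y-y_c|\le\ln10$, so $|y-y_c-i\pi/2|<2.79$. The relative
change of the soft term is thus below $e^{0.006\cdot2.79}-1<0.017$. The phases
of the soft and hard terms differ by less than $\pi/2$, so the modulus of the
soft term does not exceed that of their sum. This proves (\ref{close}).

Finally, expand (\ref{amp}) as
$\sum_{n\ge0}(2i)^n\delta^*(\delta^V)^n/(n+1)!$. In momentum space each factor
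$\delta^V(b)$ acts as a two-dimensional convolution with
$\delta^V/(16\pi^2W^2)$. The modulus of this kernel has integral $Z$. By
(\ref{close}), the product $\delta^*(\delta^V)^n$ changes by at most
$$
\bigl[(1+\eta)^{n+1}-1\bigr]Z^n\sup|\delta^*|\le
(n+1)\,\eta\,(1+\eta)^nZ^n\sup|\delta^*|\,.
$$
Summation over $n$ gives (\ref{full}). $\square$

\medskip
As an example take $J/\psi$ production, which is the largest data set fitted
in \cite{gp}. In $GeV$ units its on shell residues are
$$
\beta_P=0.25\sqrt{43.5\,p(q)}\;e^{-1.5q}\,,\qquad\beta_H=0.22\,e^{-1.3q}\,,
$$
with $p(q)=1-0.43q+0.39q^2-0.051q^3+0.035q^4$. The Cauchy-Schwarz inequality
gives $\int_0^\infty\sqrt p\,e^{-1.5q}dq<0.711$. Bounding each $\omega_R$ by
its value at $t=0$ and taking $W=300\,GeV$, we find $Z<0.21$. The unitarized
amplitude therefore moves by less than $2.7\%$ of the peak Born term. For
light mesons $Z$ is larger and (\ref{full}) is cruder, while (\ref{close}) is
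unchanged.

At positive $t$, the equation $\omega_+=J-1$ gives
$M_J^2=[J-1-g^2/(J-1)-a]/k$, so
$$
M_2=1.91\,GeV\,,\qquad M_4=3.41\,GeV\,.
$$
The first value is near the $f_2(1950)$, of mass $1.936(12)\,GeV$ \cite{pdg},
which Godizov \cite{ground} proposed as the Pomeron ground state. It is below
the quenched value. That a linear Pomeron passes near this resonance is an old
observation. Theorem 3 shows that one curve with three parameters, as many as
in $\omega_P$, can do so and also serve as the nonlinear HERA trajectory.

The price is the lower branch, which does not tend to 1. Theorem 2 shows that
this cannot be avoided with two levels. Let an admissible $2\times2$ matrix
have $\alpha_1(0)\le1.123$ and $\alpha_1(-\infty)=1$, and let it carry the two
states just found. Then (\ref{crit}) requires
$$
\ln\frac{2-\alpha_2(-\infty)}{0.877}\ge0.581-0.132\,,
\qquad\mbox{so}\qquad\alpha_2(-\infty)<0.63\,.
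$$

The partner need not be a pole, however. For $\lambda>0$ consider
$$
D(\omega,t)=\omega-a-kt-g^2/\omega+\lambda\sqrt\omega\,,
$$
which has a fixed cut at $\omega\le0$. For real $t$, $\im D$ has the sign of
$\im\omega$, and $D$ increases from $-\infty$ to $+\infty$ on $\omega>0$. So
$D$ has exactly one zero on the physical sheet. Since
$0<\partial\omega_+/\partial a<1$, this zero differs from $\omega_+$ by less
than $\lambda\sqrt{\omega_+}$. It has the gluonic limit and rises
indefinitely, in agreement with (\ref{count}), because a cut amounts to
infinitely many levels.

\section*{Relation to other models}

The earlier work can be divided into two groups.

The first group is phenomenological. The scheme of \cite{gp0,gp} was developed
further in \cite{ground,hard}, where the soft trajectory is
$1+0.109/(1-t/0.535\,GeV^2)$. These expressions are offered by their authors
as approximations at $t<0$. Indeed, the arctangent in (\ref{old}) has complex
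logarithmic singularities, as noted in \cite{gp0}. Our bounds do not depend on
such choices, because they apply to every admissible function with the given
values. For instance, by (\ref{main}) an isolated Pomeron with intercept
$1.109$ that reaches spin 2 at the $f_2(1950)$ cannot stay above spin 2 all
the way to $2.18\,GeV$. The linear continuation sketched in \cite{ground}
therefore needs a collision or another violation of (\ref{disp}).

Dispersive trajectories fitted to resonances, such as those of \cite{fiore},
obey Theorem 1 whenever they are admissible. Nonlinear interpolations between
the Pomeron and glueballs were also studied in \cite{sergeenko}. The H1
measurement \cite{h1} concerns an effective trajectory that includes
absorption, so we have not used it in (\ref{two}).

The second group works with zero widths. The closest predecessor is the
argument of McGuigan and Thorn \cite{thorn} that large-$N_c$ trajectories must
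have singularities beyond thresholds. They also point to models with algebraic
branch points. Petrov \cite{petrov} reaches the same qualitative conclusion
and discusses its bearing on causality. Holographic models \cite{bpst} join
flat and linear behavior by means of an infinite family of levels. Thus the
need for extra singularities and the idea of level mixing are not ours. What
we add is the sharp criterion for finite widths and finitely many states, the
bounds (\ref{count}) and (\ref{loc}), and the controlled match to the HERA
eikonal.

For meromorphic crossing-symmetric amplitudes, the need for infinitely many
trajectories was shown in \cite{eckner}. Convexity and Nevanlinna-Pick
constraints on their masses were recently obtained in \cite{banerjee}. Those
results start from crossing and zero widths, and neither is assumed in
Theorems 1 and 2.

The mathematical tool is classical. It is the exponential representation of
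Herglotz functions \cite{herglotz}, whose matrix form is Krein's spectral
shift formula. The passage from (\ref{sum}) to (\ref{crit}) follows the
standard harmonic-function proof of the weak-type inequality for conjugate
functions. The term $\lambda\sqrt\omega$ is a Friedrichs-type coupling to a
continuum.

\section*{Conclusion}

For any finite number of mixing trajectories with positive dispersion
relations, constant limits at $t\to-\infty$ are compatible with a prescribed
resonance interval exactly when (\ref{crit}) holds. The condition requires no
knowledge of widths.

Neither Pomeron of the HERA model, taken alone, meets this condition for the
lattice glueballs. The fitted $f$ Reggeon fails the related inequality
(\ref{two}) for the observed $f_2$ and $f_4$. The fits at $t<0$ are not
contradicted. What is excluded is their continuation to these states under the
dispersion relation that motivated them.

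One collision is enough to continue the soft Pomeron. The upper eigenvalue of
(\ref{mat}) has the gluonic limit, reproduces the eikonal of \cite{gp} to
within $1.7\%$ over the HERA range, and rises with the customary slope through
a tensor state at $1.91\,GeV$.

This model has limitations. It has no thresholds, and the decoupling of its
lower branch is assumed, so we do not claim an amplitude analytic in the whole
$t$ plane. It inherits the agreement with data found in \cite{gp} and does not
improve the $\chi^2$. A joint fit to HERA and nucleon-nucleon data with both
branches coupled remains to be done.

\begin{thebibliography}{99}
\bibitem{gp} A.A. Godizov, V.A. Petrov, Phys. Rev. D {\bf 78} (2008) 034028,
arXiv:0710.1793.
\bibitem{kwiecinski} J. Kwiecinski, Phys. Rev. D {\bf 26} (1982) 3293.
\bibitem{collkear} P.D.B. Collins, P.J. Kearney, Z. Phys. C {\bf 22} (1984) 277.
\bibitem{kirschner} R. Kirschner, L.N. Lipatov, Z. Phys. C {\bf 45} (1990) 477.
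\bibitem{collins} P.D.B. Collins, {\it An Introduction to Regge Theory and High
Energy Physics}, Cambridge University Press, 1977.
\bibitem{gp0} A.A. Godizov, V.A. Petrov, JHEP {\bf 0707} (2007) 083,
hep-ph/0701121.
\bibitem{ground} A.A. Godizov, {\it The ground state of the Pomeron and its
decays to light mesons and photons}, arXiv:1604.01689.
\bibitem{thorn} M. McGuigan, C.B. Thorn, Phys. Rev. Lett. {\bf 69} (1992) 1312.
\bibitem{petrov} V.A. Petrov, {\it Nonlinear Regge trajectories in theory and
practice}, arXiv:0812.0996; V.A. Petrov, A.P. Samokhin, Phys. Lett. B
{\bf 237} (1990) 500.
\bibitem{herglotz} N. Aronszajn, W.F. Donoghue, J. Analyse Math. {\bf 5} (1956)
321; F. Gesztesy, E. Tsekanovskii, Math. Nachr. {\bf 218} (2000) 61.
\bibitem{dl} A. Donnachie, P.V. Landshoff, Phys. Lett. B {\bf 296} (1992) 227.
\bibitem{at} A. Athenodorou, M. Teper, JHEP {\bf 2011} (2020) 172,
arXiv:2007.06422; see also the review by C. Chevalier, V. Mathieu,
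arXiv:2609.16790.
\bibitem{mt} H.B. Meyer, M.J. Teper, Phys. Lett. B {\bf 605} (2005) 344.
\bibitem{pdg} P.A. Zyla et al. (Particle Data Group), Prog. Theor. Exp. Phys.
{\bf 2020} (2020) 083C01.
\bibitem{hard} A.A. Godizov, Eur. Phys. J. C {\bf 75} (2015) 224;
arXiv:1705.09126.
\bibitem{fiore} R. Fiore et al., {\it Analytic model of Regge trajectories},
hep-ph/0011035.
\bibitem{sergeenko} M.N. Sergeenko, {\it Glueballs and the Pomeron},
arXiv:1107.1671.
\bibitem{h1} H1 Collaboration, Eur. Phys. J. C {\bf 80} (2020) 1189.
\bibitem{bpst} R.C. Brower, J. Polchinski, M.J. Strassler, C.-I Tan, JHEP
{\bf 0712} (2007) 005.
\bibitem{eckner} C. Eckner, F. Figueroa, P. Tourkine, {\it On the number of
Regge trajectories for dual amplitudes}, arXiv:2405.21057.
\bibitem{banerjee} A. Banerjee, D. Chakraborty, R.S. Gupta, T. Majumdar,
{\it Duality shapes Regge trajectories: Convexity and Nevanlinna-Pick
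positivity}, arXiv:2612.35453.
\end{thebibliography}

\end{document}
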